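\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the lower bound for long rainbow arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $T_k$ be the least number of colors $t$ that forces a rainbow $k$-term
arithmetic progression in all equinumerous $t$-colorings of $[tn]$, for all
$n$. Geneson recently showed that $T_k=\Theta(k^2\log k)$ by proving a lower
bound that matches the upper bound of Conlon, Fox and Sudakov. We give a short
proof of this lower bound, using only Chebyshev's estimate and Bertrand's
postulate. Our colorings use each color exactly twice.
\end{abstract}

\section{Introduction}

We write $[m]$ for $\{1,\ldots,m\}$. Logarithms are natural, the letter $p$
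denotes a prime, and common differences are positive. A coloring whose classes
all have the same size is \emph{equinumerous}, and a progression in which no
color repeats is \emph{rainbow}. Given $k\geq3$, we denote by $T_k$ the least
positive integer $t$ with the following property: for all $n\geq1$, each
equinumerous $t$-coloring of $[tn]$ has a rainbow $k$-term arithmetic
progression.

The study of $T_k$ began with Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and
Radoi\v{c}i\'c~\cite{JLMNR}, who placed it between constant multiples of $k^2$
and $k^3$ and conjectured that $k^2$ is the right order. The upper bound was
lowered by Geneson~\cite{G18}, by Balogh, Linz and Mattos~\cite{BLM}, and by
Conlon, Fox and Sudakov~\cite[Corollary~2.4]{CFS}, who found an absolute
constant $C$ with
\begin{equation}\label{eq:upper}
 T_k\leq Ck^2\log k.
\end{equation}
Geneson~\cite{G26} then disproved the conjecture by showing that
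\eqref{eq:upper} is sharp. We give a simpler proof of that theorem.

\begin{theorem}[Geneson]\label{thm:main}
For some absolute constants $c,C>0$ and all large enough $k$,
\[
 ck^2\log k\leq T_k\leq Ck^2\log k.
\]
In other words, $T_k=\Theta(k^2\log k)$.
\end{theorem}

As in~\cite{G26}, the upper bound is the published result~\eqref{eq:upper}.
The lower bound is proved here in full.

The overall plan is Geneson's. One finds a set of $O(P/\log J)$ integers that
contains, for each $d\leq P$, a multiple $jd$ with $j<J$. Each member of this
set is assigned its own pair of residue classes modulo a prime $M$, and
differences divisible by $M$ are treated with a least common multiple. The
idea of replacing a prime by the product of a block of consecutive primes is
also taken from~\cite{G26}.

We change both halves of the argument. First, we remove one prime factor at a
time and use induction on $J$, which replaces the enumeration of weighted
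multisets in~\cite{G26}. Second, we construct a matching on $\mathbb Z$ instead
of a partition of an interval into four-point classes. The pairs of a matching
that lie in $[2t]$ can always be completed to a perfect matching of $[2t]$.
Thus one construction serves for every $t$, and the cyclic wrapping and the
coarsening lemma of~\cite{G26} are not needed. Colorings with classes of size
two were used earlier by Fox, Jungi\'c and Radoi\v{c}i\'c~\cite{FJR} to avoid
rainbow $k$-term progressions in intervals of length of order $k^2$.

The covering problem goes back to Erd\H{o}s and Spencer~\cite{ES}. They showed
that the smallest subset of $[n]$ meeting $\{d,2d,\ldots,sd\}$ for every
$d\leq n/s$ has size asymptotic to $c_sn$ as $n\to\infty$, where
$c_s=\Theta(1/(s\log s))$. Lemma~\ref{lem:cover} is a uniform version of their
upper bound. We know their paper only from its Zentralblatt review, so we
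cannot say how far our induction resembles their proof. Their result is not
used below.

\section{A multiplicative cover}\label{sec:cover}

For real $x\geq1$, let
\[
 \psi(x)=\sum_{p^a\leq x}\log p=\log\lcm(1,\ldots,\lfloor x\rfloor),
\]
where the sum runs over prime powers. The first two lemmas are classical, and
we include their proofs for completeness.

\begin{lemma}[Chebyshev]\label{lem:chebyshev}
We have $\psi(x)\leq2x$ for all $x\geq1$.
\end{lemma}

\begin{proof}
We show by induction that $\ell_n=\lcm(1,\ldots,n)$ is at most $4^n$. This is
clear for $n=1$. For $n\geq2$, put $m=\lceil n/2\rceil$. Then $\ell_n/\ell_m$ is
the product of the primes that have a power in $(m,n]$, and each of these
divides $\binom nm$ by Legendre's formula. Hence
$\ell_n\leq4^m\binom nm\leq2^{n+1}2^{n-1}=4^n$.
\end{proof}

The next proof uses a standard device for bounding sums of multiplicative
functions; see, for example,~\cite[Chapter~0]{HT}.

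\begin{lemma}\label{lem:rough}
Let $x\geq y\geq3$, and let $R$ be the set of positive integers up to $x$ with
no prime factor $p\leq y$. Then $|R|\leq7x/\log y$.
\end{lemma}

\begin{proof}
The products $sm$, with $1\leq s\leq y$ and $m\in R$, are distinct and at most
$x^2$. Therefore
\[
 (\log y)\sum_{m\in R}\frac1m
 \leq\sum_{s\leq y}\frac1s\sum_{m\in R}\frac1m
 \leq1+2\log x\leq3\log x.
\]
If $n=mp^a$ lies in $R$, then so does $m$. By Lemma~\ref{lem:chebyshev},
\[
 \sum_{n\in R}\log n=\sum_{n\in R}\sum_{p^a\mid n}\log p
 \leq\sum_{m\in R}\psi(x/m)\leq\frac{6x\log x}{\log y}.
\]
Also $\sum_{n\in R}\log(x/n)\leq\int_0^x\log(x/u)\,du=x$. Adding these two
bounds and dividing by $\log x$ gives
$|R|\leq6x/\log y+x/\log x\leq7x/\log y$.
\end{proof}

A \emph{$(P,J)$-cover} is a set $\mathcal A$ of positive integers such that,
for each positive integer $d\leq P$, we have $jd\in\mathcal A$ for some positive
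integer $j<J$.

\begin{lemma}\label{lem:cover}
For all real $P\geq J\geq2$, there is a $(P,J)$-cover with at most
$4000P/\log J$ elements.
\end{lemma}

\begin{proof}
Put $L=\log J$. We use induction on $\lceil L\rceil$, for all $P$ at once. If
$L\leq4000$, take all positive integers up to $P$. Now suppose that $L>4000$,
and put $y=J^{1/100}$.

Divide the primes up to $y$ into the blocks
\[
 B_i=\{p\leq y:\ iL/4\leq\psi(p)<(i+1)L/4\},\qquad i=0,1,2,\ldots.
\]
From now on, $i$ ranges over the indices of the nonempty blocks. Let $w_i$ be
the least prime in $B_i$, and let $Q_i$ be the product of the primes in $B_i$.
Since $\log(Q_i/w_i)\leq\psi(\max B_i)-\psi(w_i)<L/4$, we have
\begin{equation}\label{eq:quotient}
 Q_i/p<J^{1/4}\qquad(p\in B_i).
\end{equation}
Lemma~\ref{lem:chebyshev} gives $iL/8\leq\psi(w_i)/2\leq w_i\leq y$, and in
particular $i\leq y$. As $w_0=2$, it follows that
\begin{equation}\label{eq:weights}
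 \sum_i\frac1{w_i}\leq\frac12+\frac8L(1+\log y)
 =\frac12+\frac8L+\frac8{100}\leq\frac35.
\end{equation}

We have $P/w_i\geq J/y\geq J^{3/4}\geq2$ and $3L/4\leq L-1$. The induction
hypothesis therefore supplies a $(P/w_i,J^{3/4})$-cover $\mathcal A_i$ with at
most $\frac43\cdot4000P/(w_iL)$ elements. Let $R$ be the set of positive
integers up to $P$ with no prime factor $p\leq y$, and define
\[
 \mathcal A=R\cup\bigcup_i\{Q_iD:D\in\mathcal A_i\}.
\]

To see that $\mathcal A$ is a $(P,J)$-cover, let $d\leq P$. If $d\in R$, then
$d$ itself lies in $\mathcal A$. Otherwise $d=pm$ with $p$ in some block $B_i$,
and $m\leq P/w_i$. Choose $j<J^{3/4}$ with $jm\in\mathcal A_i$. Then $\mathcal A$
contains $Q_ijm=(jQ_i/p)d$, and the integer $jQ_i/p$ is less than $J$
by~\eqref{eq:quotient}. Finally, Lemma~\ref{lem:rough} and~\eqref{eq:weights}
give
\[
 |\mathcal A|\leq\frac{700P}{L}+\frac43\cdot\frac35\cdot\frac{4000P}{L}
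 =\frac{3900P}{L}.\qedhere
\]
\end{proof}

\section{The matching construction}\label{sec:matching}

A \emph{matching} on $\mathbb Z$ is a family of disjoint pairs of integers.

\begin{lemma}\label{lem:matching}
Let $M\geq5$ be prime and let $q$ be a positive integer. Suppose that
\begin{enumerate}
\item the number $H=\lcm(1,\ldots,q)$ is less than $M$;
\item there is a $(qM,M)$-cover $\mathcal A$ with $|\mathcal A|\leq M/4$.
\end{enumerate}
Then there is a matching on $\mathbb Z$ such that every $6M$-term arithmetic
progression of integers with difference at most $qM$ contains one of its pairs.
\end{lemma}

\begin{proof}
Define the \emph{column} of an integer $x$ to be $x\bmod M$, and its \emph{row}
to be $\lfloor x/M\rfloor\bmod M$. A row and a column intersect in exactly one
residue class modulo $M^2$. Let $F$ be the union of rows $0$ and $H$. These rows
are distinct because $0<H<M$.

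Let $\mathcal A'$ consist of the members of $\mathcal A$ not divisible by $M$.
For the elements $D\in\mathcal A'$ in turn, choose a residue $r_D$ modulo $M$ so
that all the residues $r_D$ and $r_D+D$ are distinct. At each step fewer than
$M/2$ residues are already in use, and each of them rules out two values of
$r_D$, so a choice exists. The matching consists of the pairs
\begin{enumerate}
\item[(a)] $\{x,x+HM\}$, where $x$ is in row $0$;
\item[(b)] $\{x,x+D\}$, where $D\in\mathcal A'$, $x$ is in column $r_D$, and
neither $x$ nor $x+D$ is in $F$.
\end{enumerate}
The pairs in (a) match row $0$ with row $H$. The pairs in (b) avoid these rows,
and each $D$ has its own two columns. Hence all the pairs are disjoint.

Consider a progression $a+id$, $0\leq i<6M$, with $d\leq qM$.

Suppose first that $d=uM$ for an integer $u$. Then $u\leq q$, so $u$ divides $H$
and $u<M$. Each step of the progression adds $u$ to the row, so some term
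$x=a+id$ with $i<M$ lies in row $0$. Its partner $x+HM=a+(i+H/u)d$ is also a
term, since $i+H/u<2M$.

Now suppose that $M\nmid d$. Choose $j<M$ with $D=jd\in\mathcal A$. As $M$ is
prime, $D\in\mathcal A'$. Since $d$ is coprime to $M$ and $5M\leq M^2$, the first
$5M$ terms are distinct modulo $M^2$, and five of them lie in column $r_D$. Each
column meets $F$ in just two residue classes modulo $M^2$. Thus at most two of
these five terms $x$ have $x\in F$, and at most two have $x+D\in F$. A remaining
term $x=a+id$ is paired in (b) with $x+D=a+(i+j)d$. This is also a term, since
$i+j<6M$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Together with~\eqref{eq:upper}, the following result proves
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $k$ be sufficiently large. For each positive integer
$t\leq10^{-6}k^2\log k$, some $t$-coloring of $[2t]$ uses every color exactly
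twice and has no rainbow $k$-term arithmetic progression. Hence
$T_k>10^{-6}k^2\log k$.
\end{theorem}

\begin{proof}
By Bertrand's postulate, there is a prime $M$ with $k/12<M\leq k/6$. Put
\[
 q=\left\lfloor\frac{\log M}{16000}\right\rfloor,
\]
which is positive for large $k$. Lemma~\ref{lem:chebyshev} gives
$\lcm(1,\ldots,q)\leq e^{2q}<M$, and Lemma~\ref{lem:cover} gives a $(qM,M)$-cover
with at most $4000qM/\log M\leq M/4$ elements. We may therefore take a matching
as in Lemma~\ref{lem:matching}.

Keep the pairs that lie in $[2t]$. An even number of elements of $[2t]$ remain,
and we pair them arbitrarily. Give each of the resulting $t$ pairs its own
color. For large $k$,
\[
 (k-1)qM\geq(1-o(1))\frac{k^2\log k}{192000}>\frac{k^2\log k}{500000}\geq2t,
\]
so every $k$-term progression in $[2t]$ has difference at most $qM$. Its first
$6M\leq k$ terms contain a pair of the matching. This pair lies in $[2t]$ and
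was kept, so the progression is not rainbow.

Thus every $t\leq10^{-6}k^2\log k$ fails the property defining $T_k$, with $n=2$.
\end{proof}

\end{document}
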